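# Existence and stability of interface-selected waves between strongly different oscillatory media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two oscillatory media with opposite dispersion can emit waves from their common interface. In the bidomain complex Ginzburg–Landau equation these interface-selected waves (ISWs) were known exactly on one parameter surface, where they form a single plane wave. Their existence elsewhere, and their stability, rested on simulation. We prove that ISWs exist under explicit inequalities that need no small parameter, and we bound the selected frequency from both sides. We prove nonlinear stability in two open regions of parameters. One allows any ratio of the two amplitudes and wave numbers. The other allows strong dispersion and contains the originally reported wave. We also find the onset threshold of monotone ISWs, and show that an interface can destabilize a wave that is stable in each medium separately.

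---

Oscillatory media support normal waves and antiwaves, whose phase and group velocities are parallel and antiparallel, respectively [1,2]. Cui, Huang, Cao, Zhang and Hu found that an interface between media of the two kinds can itself generate waves [3]. They gave the exact solution on a parameter surface of codimension one, and observed numerically that the waves are stable and survive near this surface. Later work treated circular interfaces, finite domains and other heterogeneities [4–6]. To our knowledge, neither existence off the surface nor stability has been proved.

ISWs are sources in the usual classification of coherent structures [7,8]. Rigorous selection results are available for small localized inhomogeneities [9] and for stationary stripes at a small parameter jump [10]. Nonlinear stability of sources in homogeneous media has been proved with spectral stability as a hypothesis [11].

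In this paper we treat finite parameter jumps, and we prove spectral stability instead of assuming it. The main observation is that the amplitude layer at the interface changes the wave flux by an amount that can be bounded explicitly. This gives existence and a selection law (Result A). Two Lyapunov functionals give stability (Result B). The conditions proposed in [3] turn out not to be sufficient (Result C).

We study, on the whole line,

$$A_t=a_j(1-i\Omega_j)A-b_j(1+i\alpha_j)|A|^2A+c_j(1+i\beta_j)A_{xx}.\tag{1}$$

Here $j=1$ for $x<0$ and $j=2$ for $x>0$, the constants $a_j,b_j,c_j$ are positive, and $A,A_x$ are continuous at $x=0$. Medium $j$ carries the plane waves $\sqrt{\rho_j}\,e^{i(k_jx-\omega t)}$ with

$$\rho_j=\frac{a_j-c_jk_j^2}{b_j},\qquad \omega=a_j(\alpha_j+\Omega_j)+\kappa_jk_j^2,\qquad \kappa_j=c_j(\beta_j-\alpha_j).\tag{2}$$

A normal wave meets an antiwave when $\kappa_1\kappa_2<0$. After complex conjugation, if necessary, we take $\kappa_1<0<\kappa_2$. The group velocities $2\kappa_jk_j$ then point away from the interface when $k_1,k_2>0$. We also assume $1+\alpha_j\beta_j\ge0$, without which every plane wave of medium $j$ is unstable [12].

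We consider the open interval of frequencies on which $0<k_j^2<a_j/c_j$ for both $j$. There $k_j>0$, $\rho_j$ and the flux $J_j=\rho_jk_j$ are explicit functions of $\omega$. The difference $\rho_2-\rho_1$ is strictly decreasing. The difference $J_2-J_1$ is strictly increasing wherever $3c_jk_j^2<a_j$ for both $j$.

An ISW is a nowhere vanishing solution $e^{-i\omega t}A_*(x)$ such that

$$\rho=|A_*|^2,\qquad \rho',\qquad J=\operatorname{Im}(\bar A_*A_*')$$

tend to $\rho_j,0,J_j$ at the far end of medium $j$. We call it *monotone* if $\rho$ is monotone. Its local wave number is $q=J/\rho$.

The prediction of [3] is the frequency $\omega_I$ at which $k_1=k_2=k_I$, where

$$k_I^2=\frac{\Lambda}{\kappa_2-\kappa_1},\qquad \Lambda=a_1(\alpha_1+\Omega_1)-a_2(\alpha_2+\Omega_2).\tag{3}$$

Let $\Delta$ be the value of $\rho_2-\rho_1$ at $\omega_I$. On the surface $\Delta=0$ one plane wave solves Eq. (1) on the whole line. We call it the *transparent* wave.

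To leave this surface, write $\bar j=3-j$ and set

$$g_j=\frac{b_j(1+\alpha_j\beta_j)}{c_j(1+\beta_j^2)}\ge0,\qquad h_j=\frac{b_j|\beta_j-\alpha_j|}{c_j(1+\beta_j^2)}>0,\qquad p_j=2g_j\rho_j-4k_j^2.\tag{4a}$$

Let $\lambda_j$ be the unique positive root of

$$\lambda^3-p_j\lambda-4h_jJ_j=0,\tag{4b}$$

and put

$$\mu_j^2=2g_j\rho_{\bar j}-4k_j^2+4h_jJ_{\bar j}/\lambda_j.\tag{4c}$$

We call $\omega$ *admissible* if $(\rho_2-\rho_1)(J_2-J_1)\ge0$ and $\mu_1^2,\mu_2^2>0$. Given the first inequality, the medium of smaller amplitude has $\mu_j^2\ge\lambda_j^2$, so only the other medium needs checking.

For admissible $\omega$, take $\mu_j>0$ and let $\Phi_-(\omega)$ and $\Phi_+(\omega)$ be the minimum and maximum of

$$\Phi=\frac{h_1(\rho_*^2-\rho_1^2)}{2\tilde l_1}+\frac{h_2(\rho_2^2-\rho_*^2)}{2\tilde l_2},\qquad \rho_*=\frac{l_1\rho_1+l_2\rho_2}{l_1+l_2},\tag{5}$$

as $l_j$ and $\tilde l_j$ range between $\lambda_j$ and $\mu_j$.

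**Result A.** *(i) A monotone ISW is either transparent or has $(\rho_2-\rho_1)(J_2-J_1)>0$. If its frequency is admissible, then*

$$\Phi_-(\omega)\le J_2-J_1\le\Phi_+(\omega).\tag{6}$$

*(ii) Suppose that a closed interval consists of admissible frequencies, with $J_2-J_1\le\Phi_-$ at one end and $J_2-J_1\ge\Phi_+$ at the other. Then it contains the frequency of a monotone ISW.*

*(iii) The end conditions in (ii) hold automatically if the amplitudes match at one end and the fluxes match at the other.*

We first study each half-line. Subtracting the plane wave relation from Eq. (1) gives

$$A_*''+k_j^2A_*=(g_j\pm ih_j)(\rho-\rho_j)A_*,$$

with the upper sign for $j=1$. Let a dot denote the derivative with respect to $-|x|$, which increases toward the interface. Put $\sigma=\rho-\rho_j$, and drop the index on $g,h,k,p,\lambda$. Both media then obey

$$\ddot\rho=\frac{\dot\rho^2+4J^2}{2\rho}+2\rho(g\sigma-k^2),\qquad \dot J=h\rho\sigma.\tag{7a}$$

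One more differentiation gives

$$\dddot\sigma=(p+6g\sigma)\dot\sigma+4hJ\sigma.\tag{7b}$$

The linearization of Eq. (7a) at the plane wave has the characteristic equation (4b). The two roots other than $\lambda$ have sum $-\lambda$ and positive product, so their real parts are negative. Each half of an ISW therefore lies on a one-dimensional unstable manifold. This manifold has a branch leaving with $\sigma>0$ and a branch leaving with $\sigma<0$.

On either branch put $\ell=\dot\sigma/\sigma$, which starts from $\lambda$. We claim that, as long as $\ell,\rho,J>0$,

$$\ell^2\ \text{ lies between }\ \lambda^2\ \text{ and }\ 2g\rho-4k^2+4hJ/\lambda.\tag{8}$$

Equation (7b) becomes

$$\ddot\ell+3\ell\dot\ell+\ell^3-(p+6g\sigma)\ell-4hJ=0.$$

Expanding at $\sigma=0$ gives

$$\ell=\lambda+\frac{6g\lambda+4h^2\rho_j/\lambda}{7\lambda^2-p}\,\sigma+O(\sigma^2).$$

Since $\lambda^2>p$, we have $\sigma(\ell-\lambda)>0$ initially. Consider

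$$W=\tfrac12\dot\ell^2+\int_\lambda^\ell\big[s^3-(p+6g\sigma)s-4hJ\big]\,ds.$$

It starts from zero and satisfies

$$\dot W=-3\ell\dot\ell^2-3g\sigma\ell(\ell^2-\lambda^2)-4h^2\rho\sigma(\ell-\lambda).$$

This is negative while $\sigma(\ell-\lambda)>0$. A first return to $\ell=\lambda$ would give $W\ge0$, which is impossible. Hence $\ell-\lambda$ keeps the sign of $\sigma$.

Next use $\sigma$ as the independent variable. By Eq. (7b), the second derivative of $\dot\sigma^2$ with respect to $\sigma$ is $2p+12g\sigma+8hJ/\ell$. Taylor's formula gives

$$\ell(\sigma)^2=p+2g\sigma+8h\int_0^1(1-s)\frac{J(s\sigma)}{\ell(s\sigma)}\,ds.$$

Also $dJ/d\sigma=h\rho/\ell>0$. The ratio in the integral is thus at most $J(\sigma)/\lambda$ if $\sigma>0$, and at least $J(\sigma)/\lambda$ if $\sigma<0$. This proves (8).

For admissible $\omega$, consider the rectangle in the $(\rho,J)$ plane with opposite corners $(\rho_1,J_1)$ and $(\rho_2,J_2)$. Inside it, (8) confines $\ell$ between $\lambda_j$ and $\mu_j$. A branch that enters the rectangle therefore continues monotonically until $\rho=\rho_{\bar j}$ or $J=J_{\bar j}$.

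To prove (i), note that Eq. (7a) makes $J$ monotone in the same direction as $\rho$, and nonconstant if $\rho$ is nonconstant. So a monotone ISW stays in the rectangle. Let $\rho_0=\rho(0)$, and write $\ell_j(\rho)$ for $\ell$ in medium $j$. Continuity of $\rho'$ and $J$ at the interface reads

$$\ell_1(\rho_0)(\rho_0-\rho_1)=\ell_2(\rho_0)(\rho_2-\rho_0),\tag{9a}$$

$$J_1+h_1\int_{\rho_1}^{\rho_0}\frac{\rho\,d\rho}{\ell_1}=J_2-h_2\int_{\rho_0}^{\rho_2}\frac{\rho\,d\rho}{\ell_2}.\tag{9b}$$

Define

$$l_j=\ell_j(\rho_0),\qquad \frac{\rho_0^2-\rho_j^2}{2\tilde l_j}=\int_{\rho_j}^{\rho_0}\frac{\rho\,d\rho}{\ell_j},\tag{10}$$

with $\tilde l_j=\lambda_j$ if $\rho_0=\rho_j$. These numbers lie between $\lambda_j$ and $\mu_j$. Equations (9) say that $\rho_0=\rho_*$ and $J_2-J_1=\Phi$, which gives (6).

To prove (ii), follow each branch from $\rho_j$ toward $\rho_{\bar j}$. If it reaches $J=J_{\bar j}$ first, extend $\ell_j$ by a constant from there on. The resulting function is continuous in $(\omega,\rho)$. Indeed, the unstable manifold depends continuously on $\omega$, and the stopping point is crossed with $dJ/d\rho>0$.

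For $\vartheta\in[0,1]$ set $\rho_0=\rho_1+\vartheta(\rho_2-\rho_1)$, use Eq. (10), and consider the continuous map

$$(\vartheta,\omega)\mapsto\Big(\vartheta-\frac{l_2}{l_1+l_2},\ J_2-J_1-\Phi\Big).$$

Its first component has opposite signs at $\vartheta=0$ and $\vartheta=1$. Its second is nonpositive at one end of the frequency interval and nonnegative at the other. By the Poincaré–Miranda theorem the map has a zero, and there Eqs. (9) hold.

The two integrals in Eq. (9b) have the same sign, so the common value of its two sides lies between $J_1$ and $J_2$. Hence neither constant extension has been used. The true branches join to give the ISW $A_*=\sqrt\rho\,\exp(i\int_0^xJ/\rho)$.

For (iii), suppose that $\rho_2>\rho_1$ inside the interval, the other sign being similar. Admissibility gives $J_2\ge J_1$ throughout. At the amplitude-matching end $J_2-J_1\ge0=\Phi_+$, and at the flux-matching end $J_2-J_1=0\le\Phi_-$. This completes the proof of Result A.

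The construction also shows that $\rho-\rho_j$, $\rho'$ and $q-k_j$ are $O(e^{-\eta_0|x|})$, where $\eta_0=\min(\lambda_1,\lambda_2,\mu_1,\mu_2)$.

Result A yields the correction to Eq. (3). Take parameters near a point of the surface at which $3c_jk_I^2<a_j$. The two matching frequencies lie within $O(\Delta)$ of $\omega_I$. Between them $\mu_j=\lambda_j+O(\Delta)$, so an ISW exists. With $\rho_m=(\rho_1+\rho_2)/2$ we have

$$\Phi_\pm=\rho_mK(\rho_2-\rho_1)+O(\Delta^2),\qquad K=\frac{h_1\lambda_2/\lambda_1+h_2\lambda_1/\lambda_2}{\lambda_1+\lambda_2}.\tag{11}$$

Up to $O(\Delta^2)$, Eq. (2) gives

$$J_2-J_1=\rho_m(k_2-k_1)+k_I(\rho_2-\rho_1),\qquad \rho_2-\rho_1=\Delta-\chi(k_2-k_1),$$

where

$$\chi=2k_I\,\frac{|\kappa_1|c_2/b_2+\kappa_2c_1/b_1}{|\kappa_1|+\kappa_2}.$$

Inserting these into (6), with all coefficients evaluated at $\omega_I$, we obtain

$$k_2-k_1=\frac{(K-k_I/\rho_m)\Delta}{1+\chi(K-k_I/\rho_m)}+O(\Delta^2),\tag{12a}$$

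$$\omega-\omega_I=\frac{2k_I|\kappa_1|\kappa_2}{|\kappa_1|+\kappa_2}(k_2-k_1)+O(\Delta^2).\tag{12b}$$

The denominator in Eq. (12a) is positive because $\chi k_I<\rho_m$.

The hypotheses of Result A can be checked by hand at finite $\Delta$. The off-surface point Q of [3] has $\Omega_j=0$ and

$$(a,b,c,\alpha,\beta)_1=(1,1,1,0.6,-1.4),\qquad (a,b,c,\alpha,\beta)_2=(1.6,1.778,2,0.1,1.2).$$

Here $2k_1^2+2.2k_2^2=0.44$, and $J_2-J_1$ is increasing. The amplitudes match at $k_1^2\approx0.1607$, where $J_2<J_1$, and the fluxes match at a higher frequency. In between we have $\rho_1\ge\rho_2>0.67$, $k_1^2<0.161$, $J_2>0.194$ and $\lambda_1<0.82$. With $g_1=2/37$ and $h_1=25/37$ this gives $\mu_1^2>0.06$, so an ISW exists at Q.

At this point $\Delta\approx-0.113$, $K\approx0.662$ and $\chi\approx0.686$. The leading term of Eq. (12a) then gives a relative wave number difference of about 8%, against 7.7% in the simulation of [3].

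We now turn to stability. We call an ISW *stable* if there are $C,\eta,\gamma>0$ with the following property. Whenever $\delta=\|A(\cdot,0)-A_*\|_{H^2}$ is small enough, the solution is global and nowhere zero, and for some constant phase $|\psi_\infty|\le C\delta$,

$$\big||A|-|A_*|\big|+|\partial_x\arg A-q|\le C\delta(1+t)^{-1/2},\tag{13a}$$

$$|Ae^{i\omega t}-e^{i\psi_\infty}A_*|\le C\delta\,e^{\eta|x|-\gamma t}\tag{13b}$$

for all $x$ and all $t\ge0$.

**Result B.** *(i) Fix $a_j,b_j,c_j,\alpha_j$ and numbers $\nu_1<0<\nu_2$. Take wave numbers $\hat k_j>0$ whose squared amplitudes $\hat\rho_j>0$ satisfy*

$$\hat\rho_1\hat k_1=\hat\rho_2\hat k_2,\qquad 2\max_j\hat k_j^2<\min_j(b_j/c_j)\,\min_j\hat\rho_j.\tag{14}$$

*Let $\beta_j=\alpha_j+\varepsilon\nu_j$, and choose $\Omega_j$ so that these two plane waves have the same frequency. For all small $\varepsilon>0$ there is a stable monotone ISW with $k_j=\hat k_j+O(\varepsilon)$.*

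*(ii) Let $a_j=b_j=c_j=1$ and $0<k=k_I<1$, and put $B=2(1-k^2)$. Suppose that for some $\tau>0$,*

$$V=B-4\tau k^2>0,\qquad \Gamma=k(\beta_2-\beta_1)(1-\tau)\ge0,\qquad r_1^2+r_2^2+r_3^2+2r_1r_2r_3<1,\tag{15a}$$

*where*

$$r_1=\frac\Gamma2\sqrt{\frac{\tau}{(1+\tau)V}},\qquad r_2=\frac{2k}{\sqrt{(1+\tau)V}},\qquad r_3=\frac{B\max_j|\tau\beta_j-\alpha_j|+2k\tau\Gamma}{2V\sqrt\tau}.\tag{15b}$$

*Then the transparent wave is stable. So is the ISW of Eqs. (12) for all sufficiently close values of the twelve parameters.*

In (i) the ratio $\hat k_1/\hat k_2=\hat\rho_2/\hat\rho_1$ can be any positive number, so stable ISWs can depart from the rule $k_1=k_2$ by any factor. If $b_1/c_1=b_2/c_2$, the inequality in (14) is exactly the Eckhaus condition for the two plane waves in the limit $\varepsilon\to0$.

Criterion (15) covers the wave in Fig. 1(a) of [3], which has $\alpha_1=0.1$, $\alpha_2=-0.2$, $\beta_2=-\beta_1=1.4$ and $k^2=3/31$. The choice $\tau=1/7$ gives $r_1<0.10$, $r_2<0.44$ and $r_3<0.60$, so the sum in (15a) is below $0.62$. When $\alpha_1=\alpha_2=0$, letting $\tau\to0$ gives stability for all $k^2<1/3$ and all $\beta_1<0<\beta_2$. This is sharp, since the plane waves are Eckhaus unstable for $k^2>1/3$.

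For the proof, write $A=e^{-i\omega t}A_*e^w$ with $w=u+iv$, and let $Dw=(u,w')$. Omitting the indices on the piecewise constant coefficients, we have $w_t=Lw+N$ with

$$Lw=c(1+i\beta)\big[w''+(\rho'/\rho+2iq)w'\big]-2b(1+i\alpha)\rho u,\tag{16a}$$

$$N=c(1+i\beta)w'^2-b(1+i\alpha)\rho(e^{2u}-1-2u).\tag{16b}$$

We regard $L$ as acting on pairs $(u,v)$. Let $L^2_\eta$ have the norm $\|w/\cosh\eta x\|_2$.

The operator $L$ generates an analytic semigroup on $L^2$ and on $L^2_\eta$, with the corresponding $H^2$ space as domain. To see this, divide the resolvent equation of its principal part by $c(1+i\beta)$. For $|\arg s|$ up to slightly more than $\pi/2$, the number $1$ and the two numbers $s/[c_j(1+i\beta_j)]$ lie in a sector of opening less than $\pi$. The Lax–Milgram theorem gives the resolvent bound. The conjugate component is treated alike, and all other terms are of lower order.

Let $L_1,L_2$ be the limits of $L$ at $x\to-\infty$ and $x\to+\infty$. We use two spectral conditions.

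- **(S1)** The eigenvalues $s(\xi)$ of the Fourier symbols of $L_1,L_2$ satisfy $\operatorname{Re}s\le-\xi^2/C$.
- **(S2)** For some $\eta\in(0,\eta_0)$ and $\gamma>0$, the spectrum of $L$ on $L^2_\eta$ consists of the algebraically simple eigenvalue $0$, with eigenfunction $w=i$, and a set in $\operatorname{Re}s<-2\gamma$.

At $\xi=0$ the symbol has the eigenvalues $-2b_j\rho_j$ and $0$. The second continues as

$$s=-2i\kappa_jk_j\xi-d_j\xi^2+O(\xi^3),\tag{17}$$

with $d_j$ real, and $d_j>0$ under (S1).

We first show that (S1) and (S2) imply stability. The argument combines exponential weights [13] with diffusive decay in polar variables [11,14].

The nonlinearity is locally Lipschitz from $H^{7/4}$ to $L^2$, so a local solution exists [15]. It continues as long as $\|Dw\|_\infty$ is bounded, because then $\|N\|_2\le C\|w\|_{H^1}$. Define

$$M(T)=\sup_{t\le T}\big[(1+t)^{1/4}\|Dw\|_2+(1+t)^{1/2}\|Dw\|_\infty\big],$$

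and suppose that $M=M(T)$ is small.

Split $w=i\psi(t)+z$ with the spectral projection of (S2), and put $\|z\|_*=\|z/\cosh\eta x\|_{H^{7/4}}$. Since $Dw=Dz$, we have $\|N\|_{L^2_\eta}\le CM\|z\|_*$. Hence

$$\|z(t)\|_*\le C\delta e^{-2\gamma t}+CM\int_0^t(t-t')^{-7/8}e^{-2\gamma(t-t')}\|z(t')\|_*\,dt',$$

and $|\psi_t|\le CM\|z\|_*$. For small $M$ it follows that

$$\|w(t)-i\psi(T)\|_*\le C\delta e^{-\gamma t}\quad(t\le T),\qquad |\psi(T)|\le C\delta.\tag{18}$$

This controls $Dw$ on $|x|\le1$.

For $x\ge1$, take a smooth cutoff $\Theta$ equal to $0$ for $x\le0$ and to $1$ for $x\ge1$. The function $\tilde w=\Theta w+(1-\Theta)i\psi(T)$ satisfies

$$\tilde w_t=L_2\tilde w+\Theta N+G,\qquad |G|\le Ce^{-\eta_0|x|}\big(|w-i\psi(T)|+|w'|\big).$$

By (18), $\|G\|_1+\|G\|_2\le C\delta e^{-\gamma t}$. Also

$$\|N\|_1\le CM^2(1+t)^{-1/2},\qquad \|N\|_2\le CM^2(1+t)^{-3/4}.$$

The Fourier multiplier of $De^{tL_2}$ is bounded by

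$$C(|\xi|+e^{-t/C})\,e^{-\xi^2t/C},$$

and the term $e^{-t/C}$ is absent when it acts on the $v$ component. For small $\xi$ this holds because the eigenvector belonging to (17) has a $u$ component of order $\xi$, and the other spectral projection is of order $\xi$ on $(0,1)$. For large $\xi$ diffusion dominates, and the intermediate range follows from (S1) and compactness. Therefore

$$\|De^{tL_2}f\|_2\le Ct^{-3/4}\|f\|_1,\qquad \|De^{tL_2}f\|_\infty\le C\min\big(t^{-1}\|f\|_1,\ t^{-3/4}\|f\|_2\big).$$

The initial value of $\tilde w$ is an $H^2$ function plus a smooth step in $v$, both of size $C\delta$. By the multiplier bound it contributes at most $C\delta$ to $M$.

Now apply Duhamel's formula. For the $L^2$ norm use $\int_0^t(t-t')^{-3/4}(1+t')^{-1/2}dt'\le C(1+t)^{-1/4}$. For the $L^\infty$ norm use the $L^1$ bound on $[0,t/2]$ and the $L^2$ bound on $[t/2,t]$, or only the latter if $t\le1$. Treating $x\le-1$ in the same way, we get

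$$M\le C\delta+CM^2.$$

By continuity $M(T)\le2C\delta$ for all $T$. This is (13a), and letting $T\to\infty$ in (18) gives (13b).

Next we show that (S1) and (S2) follow from an energy inequality. Let $E$ be the integral of a uniformly positive quadratic form in $Dw$, with bounded coefficients that converge as $x\to\pm\infty$. Suppose that along $w_t=Lw$, whenever $w,Lw\in H^2$,

$$-\frac{dE}{dt}\ge C^{-1}\big(\|u'\|_2^2+\|w''\|_2^2+|Dw(0)|^2\big).\tag{19}$$

Apply (19) to a wave packet of wave number $\xi\ne0$. Move the packet to $\pm\infty$, and then let its width grow. The energy $E_\xi$ of a Fourier mode of $L_j$ is found to obey $dE_\xi/dt\le-\xi^2E_\xi/C$, which gives (S1).

The weight replaces $\xi$ by $\xi+i\eta$ on the left and by $\xi-i\eta$ on the right. Both group velocities point outward, so Eq. (17) and (S1) place the spectra of the weighted limit operators strictly inside the left half-plane for small $\eta$. To the right of these spectra, $L$ has only isolated eigenvalues of finite multiplicity [15,16]. Let $\Pi$ be the finite rank spectral projection for $\operatorname{Re}s\ge0$. The rest of the spectrum has $\operatorname{Re}s<-2\gamma$ for some $\gamma>0$.

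The right side of (19) controls $\|Dw\|^2_{L^2_\eta}$. So for $w_0\in H^2$ the function $De^{tL}w_0$ is square integrable in time, with values in $L^2_\eta$. The same then holds for $De^{tL}\Pi w_0$. This last function is an exponential polynomial with exponents in $\operatorname{Re}s\ge0$, so it vanishes identically. Since $H^2$ is dense in $L^2_\eta$, the range of $\Pi$ consists of constant phases. This is (S2).

It remains to prove (19) in the two cases. In both, the outgoing group velocities produce a positive term at the interface, much as in energy estimates for rarefaction waves [17].

Consider case (i). If $\hat\rho_1=\hat\rho_2$, we take the transparent wave. Otherwise, as $\varepsilon\to0$ we have $g_j\to b_j/c_j$ and $h_j=O(\varepsilon)$. By (14), $\lambda_j$ and $\mu_j$ are bounded away from zero for wave numbers near $\hat k_j$, and so $\Phi_\pm=O(\varepsilon)$.

Start at the common frequency, where $J_1=J_2$. Move it in the direction that gives $J_2-J_1$ the sign of $\rho_2-\rho_1$. Since (14) implies $3c_j\hat k_j^2<a_j$, a change of order $\varepsilon$ in the wave numbers makes $|J_2-J_1|$ exceed $|\Phi_\pm|$. Result A gives the ISW. It satisfies $|J'|\le C\varepsilon e^{-|x|/C}$, with all constants independent of $\varepsilon$.

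Put

$$\phi=\rho v'+2Ju,\qquad U=2(b/c)\rho^2-4J^2/\rho,\qquad X=(\rho u')'-Uu-2q\phi.$$

By (14), $U\ge1/C$ for small $\varepsilon$. With $Y=\phi'-2J'u$, the linear equation reads

$$\rho u_t=c(X-\beta Y),\qquad \rho v_t=c(\beta X+Y)+2b(\beta-\alpha)\rho^2u.$$

For $E=\frac12\int(\rho u'^2+Uu^2+\phi^2/\rho)$ we find $-dE/dt=\int(Xu_t+\phi'v_t)$, that is,

$$-\frac{dE}{dt}=\int\frac c\rho\big[X^2+\phi'^2+2J'u(\beta X-\phi')\big]+\int2b(\beta-\alpha)\rho u\phi'.\tag{20}$$

Let $H=-\partial_x\rho\,\partial_x+U$, and let $f$ be the bounded solution of $Hf=2q$. By the maximum principle, $f$ tends exponentially to a positive constant $f_j$ on each side. The equation then shows that $f'$ and $(\rho f')'$ decay exponentially. All this is uniform in $\varepsilon$.

The function $\hat u=u+f\phi$ satisfies

$$H\hat u=-X-(\rho f\phi')'-\rho f'\phi'.$$

Hence $\|\hat u\|_{H^1}\le CS$, where $S=\|X\|_2+\|\phi'\|_2$. Put $P=|\phi(0)|$, so that $|\phi(x)|\le P+|x|^{1/2}S$.

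The term containing $J'$ in Eq. (20) is at most $C\varepsilon(P+S)S$ in size. In the last integral, insert $u=\hat u-f\phi$ and replace $\rho f$ by its limit $\rho_jf_j$ on each side. The error obeys the same bound. What is left is a total derivative on each half-line, and it equals

$$\varepsilon(b_2\nu_2\rho_2f_2-b_1\nu_1\rho_1f_1)P^2.$$

This coefficient is positive because $\nu_1<0<\nu_2$. Since $\varepsilon PS\le\varepsilon^{3/2}P^2+\varepsilon^{1/2}S^2$, we obtain for small $\varepsilon$

$$-dE/dt\ge(S^2+\varepsilon P^2)/C.$$

Finally use $u=\hat u-f\phi$, $v'=(\phi-2Ju)/\rho$ and $(\rho u')'=X+U\hat u-(\rho f')'\phi$. They show that $S+P$ controls $\|u'\|_2$, $\|w''\|_2$ and $|Dw(0)|$. This proves (19) for each small $\varepsilon$, and hence (i).

In case (ii) the coefficients of $L$ are constant on each side. Put

$$\phi=v'+2k\tau u,\qquad y=Bu+2kv'=Vu+2k\phi,\qquad Y=\phi'+2k(1-\tau)u'.$$

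The linear equation is

$$u_t=u''-y-\beta Y,\qquad v_t=\beta(u''-y)+Y+(\beta-\alpha)Bu.$$

For $E=\frac12\int(u'^2+\tau Vu^2+\phi^2)$ we have $-dE/dt=\int[(u''-\tau y)u_t+\phi'v_t]$. Use $u=(y-2k\phi)/V$ in the products $u'y$ and $u\phi'$. On each side the integrand becomes

$$(u''-\tau y)(u''-y)+\phi'^2+2k(1-\tau)u'\phi'+\frac BV(\tau\beta-\alpha)y\phi'-k\Big[\beta(1-\tau)\Big(u'^2-\frac{\tau y^2}V\Big)+(\beta-\alpha)\frac BV\phi^2\Big]'.$$

Now integrate, using $-\int u''y=\int(Vu'^2+2ku'\phi')$. The result is

$$\begin{aligned}-\frac{dE}{dt}={}&\int\Big[u''^2+\tau y^2+(1+\tau)Vu'^2+\phi'^2+4ku'\phi'+\frac BV(\tau\beta-\alpha)y\phi'\Big]\\&+\Gamma u'(0)^2-\frac{\Gamma\tau}Vy(0)^2+\frac{kB}V(\kappa_2-\kappa_1)\phi(0)^2.\end{aligned}\tag{21}$$

The only negative interface term is bounded through

$$y(0)^2\le\|y\|_2\|y'\|_2\le\|y\|_2\big(V\|u'\|_2+2k\|\phi'\|_2\big).$$

Set $Z_1=\sqrt\tau\|y\|_2$, $Z_2=\sqrt{(1+\tau)V}\|u'\|_2$ and $Z_3=\|\phi'\|_2$. Then Eq. (21) is at least

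$$\|u''\|_2^2+\frac{kB}V(\kappa_2-\kappa_1)\phi(0)^2+Z_1^2+Z_2^2+Z_3^2-2r_1Z_1Z_2-2r_2Z_2Z_3-2r_3Z_1Z_3.$$

By (15a) the form in $Z_1,Z_2,Z_3$ is positive definite. The values $y(0)$ and $\phi(0)$ determine $u(0)$ and $v'(0)$, and $u'(0)^2\le\|u'\|_2\|u''\|_2$. So (19) holds, and the transparent wave is stable.

For the last assertion of (ii), note that $r_2<1$ implies $3k^2<1$. Likewise $r_3<1$ implies $-4\tau\alpha_j\beta_j\le(\tau\beta_j-\alpha_j)^2<4\tau$, so $1+\alpha_j\beta_j>0$. The ISW of Eqs. (12) therefore exists for nearby parameters. Its coefficients in Eq. (16a) converge uniformly to those of the transparent wave as the parameters approach the given point.

Condition (S1) is open, by Eq. (17) for small $\xi$, by diffusion for large $\xi$, and by compactness in between. Condition (S2) persists under small relatively bounded perturbations, because $w=i$ always remains in the kernel. Result B is proved.

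We finally examine the conditions of [3]. These are opposite dispersion, a real $k_I$ within the band of plane waves, and Eckhaus stability. They account for the parameter planes scanned there, but they do not suffice in general.

**Result C.** *(i) Let $g_1,g_2>0$. Let $\Delta_0=a_2/b_2-a_1/b_1$ tend to zero by varying $b_2$, and adjust $\Omega_2$ so that $\Lambda=\Xi\Delta_0^2$ with $\Xi>0$ fixed. Let $K_0$ be the limit of $K$ in Eq. (11), in which $\lambda_j^2=2g_ja_j/b_j$. For small $\Delta_0>0$, a monotone ISW exists if $\Xi>\kappa_2K_0^2$, and none exists if $\Xi<\kappa_2K_0^2$. For $\Delta_0<0$, replace $\kappa_2$ by $|\kappa_1|$.*

*(ii) There are transparent waves that satisfy (S1) but have an exponentially growing linear mode localized at the interface.*

In (i), $k_j=O(\Delta_0)$ on the whole frequency interval. So $\mu_j$ and $\lambda_j$ have the same positive limit, and $\rho_2-\rho_1=\Delta_0+O(\Delta_0^2)$. Every frequency at which $J_2-J_1$ is zero or has the sign of $\Delta_0$ is thus admissible, and there

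$$J_2-J_1=\frac{a_1}{b_1}(k_2-k_1)+o(\Delta_0),\qquad \Phi_\pm=\frac{a_1}{b_1}K_0\Delta_0+o(\Delta_0).$$

As $\omega$ increases, $k_2-k_1$ sweeps the interval from $-\sqrt{\Lambda/|\kappa_1|}$ to $\sqrt{\Lambda/\kappa_2}$. If $K_0\Delta_0$ lies inside it, Result A(ii) applies to a frequency interval starting where $J_1=J_2$. If $K_0\Delta_0$ lies outside its closure, (6) cannot hold. This proves (i).

For (ii), take $a_j=b_j=c_j=1$, $(\alpha_1,\beta_1)=(\alpha,0)$ with $\alpha>0$, and $(\alpha_2,\beta_2)=(0,1)$. The value of $k_I$ is set by $\Omega_1-\Omega_2$. At $k_I=0$ the equation $Lw=sw$ becomes $(u,v)''=M_j(u,v)$, with

$$M_1=\begin{pmatrix}s+2&0\\2\alpha&s\end{pmatrix},\qquad M_2=\frac12\begin{pmatrix}s+2&s\\-s-2&s\end{pmatrix}.$$

For $s>0$ both matrices have positive trace and determinant. Their principal square roots are

$$\sqrt M=\frac{M+\sqrt{\det M}\,\mathbb 1}{\big(\operatorname{tr}M+2\sqrt{\det M}\big)^{1/2}}.$$

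Decaying solutions on the two sides match if and only if $F(s)=\det(\sqrt{M_1}+\sqrt{M_2})$ vanishes.

Only the lower left entry of this sum depends on $\alpha$, through the term $2\alpha/(\sqrt{s+2}+\sqrt s)$. The upper right entry is positive. Hence $F(1)<0$ for large $\alpha$. On the other hand,

$$F(s)/s\to\big|1+\sqrt{(1-i)/2}\big|^2>0\qquad(s\to\infty).$$

So $L$ has an eigenvalue $s>1$ with an exponentially localized eigenfunction.

At $k_I=0$ the symbols of $L_j$ are real, with trace $-2-2\xi^2$ and determinant $2\xi^2+(1+\beta_j^2)\xi^4$. Thus (S1) holds and the eigenvalue is isolated. Both properties persist for small $k_I>0$, which proves (ii).

In conclusion, the transparent wave belongs to a much larger family of ISWs. Their frequency is fixed by the flux balance (6), which reduces to equal wave numbers when the amplitudes agree and to equal fluxes when the dispersion is weak. These waves are nonlinearly stable in the two regions of Result B, while Result C shows that stability of the two media alone is not enough. We have not proved uniqueness of the selected frequency within the bounds (6), nor stability outside those two regions, for example at the point Q. Nonmonotone ISWs and the two-dimensional competition with spirals also remain open.
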